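\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
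\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Kh}{\widehat K}
\newcommand{\tG}{\widetilde\Gamma}

\title{The image of the generalized Grassmann invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19J10; 19D10, 19F27, 57R52}
\keywords{Pseudoisotopy, Grassmann invariant, algebraic K-theory, group rings, cyclotomic fields.}

\begin{document}

\begin{abstract}
Igusa's generalized Grassmann invariant $\chi$, defined on $K_3(\ZZ[\pi])$, tells which second obstructions to pseudoisotopy vanish. We compute its image in terms of $K_3$ of abelian number fields for every finite group $\pi$ and for several classes of infinite groups. For arbitrary $\pi$ the same formula is a lower bound, and the image is fixed by the squaring of conjugacy classes.

It follows that the reduced invariant $\chi_{Wh}$ is nonzero for every nontrivial finite group of odd order. We also show that the Hatcher--Wagoner sequence is split short exact for all $2$-groups, and that for the symmetric group $S_3$ it is short exact but does not split.
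\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper has two aims. One is to compute the image of Igusa's generalized Grassmann invariant
\[
\chi:K_3(\ZZ[\pi])\to H_0(\pi;\FF_2[\pi]).
\]
The other is to draw the consequences for the group $\pi_0\cP(M)$ of isotopy classes of stable pseudoisotopies of a compact connected smooth manifold $M$.

The target of $\chi$ is the vector space $\FF_2\cC(\pi)$ on the set $\cC(\pi)$ of conjugacy classes of $\pi$. Igusa \cite[Corollary 6.3]{I} showed that the class $[1]$ lies in the image. Dividing by $[1]$ gives $Wh_1^+(\pi;\FF_2)$ and the map $\chi_{Wh}$ in his corrected form of the theorem of Hatcher and Wagoner \cite{HW}. For $\pi_1M=\pi$ and $\pi_2M=0$ this is the exact sequence
\begin{equation}\label{eq:HWI}
Wh_3(\pi)\xrightarrow{\chi_{Wh}} Wh_1^+(\pi;\FF_2)\to \pi_0\cP(M)\to Wh_2(\pi)\to 0
\tag{$\ast$}
\end{equation}
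of \cite[Theorem 7.1]{I}; see also \cite{I84,I21}. The image of $\chi_{Wh}$ is not determined there, and we know of no earlier example in which it is nonzero.

Let $C=\langle g\rangle\subset\pi$ be cyclic of odd order $n>1$. Let $F\subset\QQ(\zeta_n)$ be the field fixed by those $a\in(\ZZ/n)^\times$ for which $g^a$ is conjugate to $g$. An element of $K_3(F)$ has a Chern class in $F^\times/F^{\times2}$, hence a valuation mod $2$ at each prime above $2$. These valuations can be used as coefficients of the classes $[g^a]$. The elements of $K_3(F)$ which vanish $2$-adically at the primes dividing $n$ give in this way a subspace $V_C\subset\FF_2\cC(\pi)$ (Definition \ref{def:V}). Let $\Phi$ be the linear map $[g]\mapsto[g^2]$.

\begin{mainthm}
For every group $\pi$,
\[
\bigoplus_C V_C\ \subset\ \im\chi_{Wh}\ \subset\ \ker(1+\Phi),
\]
where $C$ runs over the nontrivial cyclic subgroups of odd order, up to conjugacy. The first inclusion is an equality if $\pi$ is finite, abelian, virtually polycyclic, or finitely generated and virtually free.
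\end{mainthm}

The three assertions are Theorem \ref{thm:lower}, Corollary \ref{cor:Phi} and Theorem \ref{thm:infinite}. We do not know whether the first inclusion is an equality for all groups.

As consequences, $\chi_{Wh}$ vanishes for $2$-groups and for symmetric groups. It is nonzero for every nontrivial finite group of odd order, and for an abelian group it is nonzero exactly when there is odd torsion. The sequence \eqref{eq:HWI} splits for $2$-groups. For $S_3$ it does not split although $\chi_{Wh}=0$, which gives an example of the failure indicated in \cite[Remark 7.3]{I}. It is sometimes stated that $\chi$ vanishes and the sequence splits whenever the first Postnikov invariant of $M$ is zero (see the introduction of \cite{Si}). For the $\FF_2$-summand of the second obstruction group, both statements are therefore incorrect.

Throughout, $\ZZ_2$ denotes the $2$-adic integers, and not $\ZZ/2$ as in \cite{I}. We write $\Kh$ for the $2$-completion of the $K$-theory spectrum and $\Kh_i$ for its homotopy groups.

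\section{$\chi$ as a boundary map}\label{sec:boundary}

Let $A$ be a connective ring spectrum and $R=\pi_0A$. Waldhausen \cite[Proposition 1.2]{W} showed that the homotopy fibre of $K(A)\to K(R)$ is $1$-connected with second homotopy group $HH_0(R;\pi_1A)$. Under this isomorphism a loop of automorphisms of a finitely generated projective $A$-module $P$, viewed as an element of $\pi_1\End(P)$, corresponds to its trace. So there is an exact sequence
\begin{equation}\label{eq:LES}
K_3(R)\xrightarrow{\chi_A}HH_0(R;\pi_1A)\xrightarrow{\theta}K_2(A)\to K_2(R)\to0.
\end{equation}
For the spherical group ring $A=\Sph[\pi]$, the map $\chi_A$ is the generalized Grassmann invariant. This is Igusa's interpretation of $\chi$ as a Postnikov invariant (\cite{I82}; see also \cite{I84} and the end of \cite[\S3]{I}). We use $\chi$ only in this form. Since $\chi$ is onto for $\pi=1$, we may fix $\lambda\in K_3(\ZZ)$ with $\chi(\lambda)=1$. Equivalently, $\theta(\eta)=0$ in $K_2(\Sph)$, where $\eta\in\pi_1\Sph$ is the Hopf map.

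We also need $2$-adic coefficients. Let $W$ be the ring of integers of a finite unramified extension of $\QQ_2$, with residue field $k$. There is a unique \'etale commutative algebra $\Sph_W$ over the $2$-complete sphere with $\pi_0\Sph_W=W$, and it is functorial in $W$ \cite[\S7.5]{HA}. We write $\chi_W$ for its boundary map. If $C$ has odd order and is cyclic, the $2$-completion of $\Sph[C]$ is a product of such algebras. Hence every ring homomorphism $\ZZ[C]\to W$ lifts to $\Sph[C]\to\Sph_W$.

All the ring spectra to which we apply $\chi$ have the form $\Sph[\pi]$, or $\Sph_W[G]$ with $G$ finite. For them $\pi_1A=\eta\cdot R/2$, so the second term of \eqref{eq:LES} is $HH_0(R/2)$. This group is killed by $2$. Therefore $\chi$ extends to $\Kh_3(R)$ and to $K_3(R;\ZZ/2)$, and $\theta\chi$ is zero in $\Kh_2(A)$ and in $K_2(A;\ZZ/2)$ respectively.

\begin{lem}\label{lem:natural}
The map $\chi$ and its two extensions are natural in $A$. They also have the following properties.
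\begin{enumerate}
\item[a)] If $H$ is a subgroup of a finite group $G$, then $\chi\Res=\Res\chi$, where $\Res[h]=\sum[t^{-1}ht]$, summed over the cosets $tH$ with $t^{-1}ht\in H$.
\item[b)] The transfer for $W\subset W'$ corresponds under $\chi$ to $\Tr_{k'/k}$.
\item[c)] Let $B$ be a finitely generated projective $W[G]$-module, $G$ finite, with Hattori--Stallings rank $r_B\in HH_0(W[G])$. The map from the $K$-theory of $W$ to that of $\ZZ_2[G]$ given by $B\otimes_W-$ corresponds under $\chi$ to $a\mapsto\Tr_{k/\FF_2}(a\,r_B)$, where the trace is applied to each coefficient.
\end{enumerate}
\end{lem}

\begin{proof}
An additive functor between categories of finitely generated projective modules over ring spectra induces a map of the fibre sequences defining $\chi$. On $HH_0$ it takes the trace of an endomorphism to the trace of its image. Each functor in the statement lifts to the ring spectra. In (c) this is because a projective $\pi_0A$-module lifts to a projective $A$-module. The formulas are the usual ones for traces.
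\end{proof}

\section{$\Phi\chi=\chi$}

In this section we construct a homomorphism $\rho$ on $K_2(\Sph[\pi])$ whose composition with $\theta$ is $1+\Phi$. The resulting restriction on $\chi$ resembles those of Bass and Linnell on Hattori--Stallings ranks; compare \cite{BH}.

For commutative $A$, let $\rho_A$ be the composite
\[
K_2(A)\to\pi_2THH(A)\to\pi_2A
\]
of the trace and the multiplication map. Schlichtkrull \cite[Theorem 1.1]{Sch} proved that the corresponding map $BGL_1A\to\Omega^\infty A$ is multiplication by $\eta$ in the spectrum of units $gl_1A$, followed by the inclusion of $GL_1A$. The next lemma evaluates this in the lowest degree.

\begin{lem}\label{lem:eta}
If $A$ is commutative and $x\in\pi_1A$, then $\rho_A\theta(x)=\eta x+x^2$.
\end{lem}

\begin{proof}
The class $\theta(x)$ comes from $x\in\pi_1GL_1A=\pi_2BGL_1A$. So $\rho_A\theta(x)$ is the product $\eta\ast x$ formed in $gl_1A$, regarded as an element of $\pi_2A$. By naturality we may take $A=\bigvee_m(S^1)^{\wedge m}_{h\Sigma_m}$, the free commutative ring spectrum on $x$. Then $\pi_2A$ has the $\FF_2$-basis $\eta^2,\eta x,x^2$. Write
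\[
\eta\ast x=a\eta^2+b\eta x+cx^2.
\]
Mapping to $\Sph$ by $x\mapsto0$ gives $a=0$. Mapping to $\Sph$ by $x\mapsto\eta$ gives $b=c$, since $\theta(\eta)=0$.

The class $\eta\ast x$ is the composite $S^2\to\Omega S^2\to GL_1A$ of the adjoint of the Hopf map with the loop map extending $x$. Since the Hopf invariant is one, its mod $2$ Hurewicz image is the Pontryagin square of the Hurewicz image $h(x)$. Applying the ring homomorphism $H_*(GL_1A;\FF_2)\to H_*(A;\FF_2)$ gives $h(\eta\ast x)=h(x)^2\ne0$. As $h(\eta^2)=h(\eta x)=0$, we get $c=1$.
\end{proof}

For any group $\pi$, the spectrum $THH(\Sph[\pi])$ is the suspension spectrum of the free loop space of $B\pi$, with a disjoint base point. The set of components of this space is $\cC(\pi)$. Define $\rho$ to be the composite
\[
K_2(\Sph[\pi])\to\pi_2THH(\Sph[\pi])\to\pi_2^s(\cC(\pi)_+)=\FF_2\cC(\pi)\cdot\eta^2.
\]
It is natural in $\pi$, and it equals $\rho_{\Sph[\pi]}$ when $\pi$ is abelian.

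\begin{thm}\label{thm:rho}
$\rho\theta=1+\Phi$ on $\FF_2\cC(\pi)$.
\end{thm}

\begin{proof}
Both sides are additive and natural. So it suffices to evaluate them on the generator $t$ of an infinite cyclic group. Lemma \ref{lem:eta} with $x=\eta t$ gives $\eta^2(t+t^2)$.
\end{proof}

\begin{cor}\label{cor:Phi}
\begin{enumerate}
\item[a)] $\Phi\chi(x)=\chi(x)$ for all $x\in K_3(\ZZ[\pi])$. If $[g]$ occurs in $\chi(x)$, then so does $[g^2]$, and $g$ is conjugate to $g^{2^r}$ for some $r\ge1$.
\item[b)] $\chi_W:\Kh_3(W)\to k$ takes its values in $\FF_2$.
\end{enumerate}
\end{cor}

\begin{proof}
The equation in (a) follows from $\theta\chi=0$. It shows that the finite support $S$ of $\chi(x)$ satisfies $S\subset\Phi(S)$, so $\Phi$ permutes $S$. For (b), note that $\rho_{\Sph_W}$ extends to $\Kh_2$ because $\Sph_W$ is $2$-complete. By Lemma \ref{lem:eta} it takes $\theta(\eta a)$ to $\eta^2(a+a^2)$, which vanishes only for $a\in\FF_2$.
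\end{proof}

\section{$\chi_W$ is a valuation}

Let $F$ be a number field or a finite extension of $\QQ_p$, and put
\[
T(F)=H^1(F;\ZZ_2(2)).
\]
We use the following standard facts. See \cite{MS,Le} and \cite[Chapter VI]{Wei} for the $K$-theory and \cite{NSW} for the Galois cohomology.
\begin{enumerate}
\item[(K1)] If $F$ is a totally imaginary number field or a finite extension of $\QQ_p$, there is a natural isomorphism $\Kh_3(F)\cong T(F)$. For any number field, $T(F)\cong K_3^{ind}(F)\otimes\ZZ_2$. This module is finitely generated, of rank the number of complex places.
\item[(K2)] $\Kh_3(R)=\Kh_3(F)$ if $R$ is a ring of $S$-integers in a number field $F$, or the valuation ring of a local field $F$. In the local case with residue field $k$ of odd characteristic, $\Kh_3(R)\cong\Kh_3(k)$. This group is finite cyclic, and all classes in $T(F)$ are unramified.
\item[(K3)] $H^0(F;\ZZ_2(2))=0$. Hence $T(F)=T(L)^{\Gal(L/F)}$ for a finite Galois extension $L/F$. The torsion subgroup of $T(F)$ is $H^0(F;\QQ_2/\ZZ_2(2))$. For a number field it injects into $T(F_\fp)$ for every prime $\fp$.
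\end{enumerate}

Reduction mod $2$ gives a homomorphism
\[
\kappa:T(F)\to H^1(F;\ZZ/2)=F^\times/F^{\times2}
\]
with kernel $2T(F)$. If $w$ is a prime of $F$ above $2$, let $\nu_w(y)\in\FF_2$ be the parity of the valuation of $\kappa(y)$ at $w$. It does not change under unramified extension of $F$.

\begin{thm}\label{thm:local}
Let $L=W[1/2]$. Then $\chi_W=\nu$ as maps $\Kh_3(W)=T(L)\to\FF_2$.
\end{thm}

\begin{proof}
Let $L'/L$ be the unramified quadratic extension, with ring of integers $W'$, residue field $k'$ and Galois group $\Delta=\{1,\sigma\}$. The transfer in $K$-theory and the corestriction both give the map $1+\sigma:T(L')\to T(L')^\Delta=T(L)$. Let $N$ be its image. We shall show that $\chi_W$ and $\nu$ are nonzero, that they vanish on $N$, and that $N$ has index at most $2$. This forces them to be equal.

We have $\chi_W(\lambda)=1$. Let $\epsilon$ be the $2$-adic cyclotomic character. The cocycle $(\epsilon^2-1)/8$ defines an element of $T(L)$ whose reduction is the quadratic character of $L(\sqrt2)$. So $\nu\neq0$.

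By Corollary \ref{cor:Phi}(b), $\chi_{W'}$ takes values in $\FF_2$, on which $\Tr_{k'/k}$ vanishes. So $\chi_W(N)=0$ by Lemma \ref{lem:natural}(b). Also $\nu(N)=0$, since norms from $L'$ have even valuation.

Finally $T(L)/N=H^2(\Delta;T(L'))$ is the term $E_2^{2,1}$ of the Hochschild--Serre spectral sequence converging to $H^*(L;\ZZ_2(2))$. The bottom row of this spectral sequence is zero, and $H^3(L;\ZZ_2(2))=0$. So $d_2:E_2^{0,2}\to E_2^{2,1}$ is onto. By local duality $H^2(L';\ZZ_2(2))$ is dual to $H^0(L';\QQ_2/\ZZ_2(-1))$, which has order $2$ because $\sqrt{-1}\notin L'$.
\end{proof}

\section{The groups $V_C$}\label{sec:V}

Fix a prime $v$ above $2$ of the field generated by all roots of unity of odd order. We use the same letter for its restriction to any subfield. Let $g\in\pi$ have odd order $n>1$ and let $C=\langle g\rangle$. Let $\zeta$ be a primitive $n$-th root of unity, let $E=\QQ(\zeta)$, and let $\sigma_a\in\Gal(E/\QQ)$ send $\zeta$ to $\zeta^a$. Put
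\[
\Gamma=\Gamma_g=\{a\in(\ZZ/n)^\times\mid g^a\text{ is conjugate to }g\},\qquad F=E^\Gamma.
\]
This notation will be kept through \S\ref{sec:upper}.

\begin{defn}\label{def:V}
Let $T(F,n)$ be the kernel of $T(F)\to\prod_{\fp\mid n}T(F_\fp)$. For $y\in T(F,n)$ put
\[
\chi_g(y)=\sum_{a\in(\ZZ/n)^\times/\Gamma}\nu_{\sigma_av}(y)\,[g^a]\ \in\ \FF_2\cC(\pi).
\]
The image of $\chi_g$ is denoted $V_C$.
\end{defn}

Since $T(F,n)$ is stable under $\Gal(F/\QQ)$, the group $V_C$ does not depend on $v$ or on the generator $g$. For nonconjugate $C$ the groups $V_C$ involve disjoint sets of nontrivial classes. So their sum is direct and embeds in $Wh_1^+(\pi;\FF_2)$.

\begin{lem}\label{lem:real}
If $g$ is conjugate to $g^{-1}$, then $T(F,n)=0$. In all cases the elements of $V_C$ are fixed by $\Phi$ and by $[h]\mapsto[h^{-1}]$.
\end{lem}

\begin{proof}
In the first case $F$ is totally real. Then $T(F)$ is finite and injects into $T(F_\fp)$ by (K1) and (K3). In general, $y+\sigma_{-1}y$ lies in $T(F^+,n)=0$, where $F^+$ is the maximal real subfield. Hence $\nu_{\sigma_{-a}v}(y)=\nu_{\sigma_av}(y)$. Invariance under $\Phi$ holds because $\sigma_2v=v$.
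\end{proof}

To produce nonzero elements we use the cyclotomic classes of Soul\'e \cite{So}.

\begin{prop}\label{prop:cyclotomic}
There is a $y\in T(E,n)$ with $\nu_w(y)=1$ for every prime $w$ above $2$.
\end{prop}

\begin{proof}
Choose primitive $2^r$-th roots of unity $\omega_r$ with $\omega_{r+1}^2=\omega_r$, and put $E_r=E(\omega_r)$ for $r\ge1$. For $\varepsilon\in\mu_n$ let
\[
u_r(\varepsilon)=1-\varepsilon^{1/2^r}\omega_r\in E_r^\times,
\]
the root of $\varepsilon$ being taken in $\mu_n$. The norm of $u_{r+1}(\varepsilon)$ to $E_r$ is $u_r(\varepsilon)$. By the projection formula, the corestrictions to $E$ of the classes $u_r(\varepsilon)\otimes\omega_r\in H^1(E_r;\ZZ/2^r(2))$ are compatible. They define an element $c(\varepsilon)\in T(E)$, with $\kappa(c(\varepsilon))=1+\varepsilon^{1/2}$. So $\nu_w(c(\varepsilon))$ is $1$ for $\varepsilon=1$ and $0$ otherwise.

Suppose that $\varepsilon/\varepsilon'$ has $p$-power order, where $p\mid n$. At every prime above $p$, the elements $u_r(\varepsilon)$ and $u_r(\varepsilon')$ are units with the same residue. Their quotient is therefore a $2^r$-th power in the completion. Thus $c(\varepsilon)$ and $c(\varepsilon')$ have the same image in $T(E_\fp)$ for $\fp\mid p$. We can now take
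\[
y=\sum_I(-1)^{|I|}\,c\Big(\prod_{p\in I}\zeta^{n/p}\Big),
\]
where $I$ runs over all sets of primes dividing $n$.
\end{proof}

\begin{prop}\label{prop:prime}
Suppose that $n=p$ is prime and $\Gamma=1$. Let $m$ be the index of $\langle2,-1\rangle$ in $(\ZZ/p)^\times$. Then $1\le\dim V_C\le m$. If the order of $2$ mod $p$ and the class number of $E$ are both odd, then $\dim V_C=m$.
\end{prop}

\begin{proof}
The inequalities follow from Proposition \ref{prop:cyclotomic} and Lemma \ref{lem:real}. For the last statement let $L\subset E$ be the field fixed by $\sigma_2$. It is totally imaginary of degree $2m$, and $2$ splits completely in it. It has a single prime $\fp$ above $p$, and its class number is odd because $E/L$ is totally ramified there. By (K1)--(K3), $T(L,p)$ is free of rank $m$. Since $T(L,p)\subset T(E,p)$, it suffices to show that an element $y\in T(L,p)$ with all $\nu_w(y)=0$ lies in $2T(L,p)$.

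Let $x\in L^\times$ represent $\kappa(y)$. The extension $L(\sqrt x)/L$ is unramified at the odd primes by (K2). At $w\mid2$ we have $L_w=\QQ_2$. The class of $x$ lifts to $H^1(\QQ_2;\ZZ/4(2))=H^1(\QQ_2;\ZZ/4)$, so $x$ is a sum of two squares in $\QQ_2$. As its valuation is even, $x$ is $1$ or $5$ modulo squares. So $L(\sqrt x)/L$ is unramified everywhere, and $x$ must be a square.

Thus $y=2y'$ with $y'\in T(L)$. The image of $y'$ in the cyclic group $T(L_\fp)$ has order at most $2$. By (K3) we can make it zero by adding, if necessary, the element of order $2$ of $T(L)$.
\end{proof}

\begin{eg}\label{eg:21}
The restrictions in Lemma \ref{lem:real} do not determine $V_C$. Let $\pi=C_3\times(C_7\rtimes\operatorname{Aut}C_7)$ and let $g$ have order $21$. Then $F=\QQ(\sqrt{-3})$, and $g$ is not conjugate to $g^{-1}$. For $y\in T(F,21)$, the class $\kappa(y)$ has even valuation at all odd primes, so it is $\pm1$ or $\pm2$. It is a square at the primes above $3$ and $7$, whose residue fields are $\FF_3$ and $\FF_7$. But $2$ is not a square mod $3$ and $-2$ is not a square mod $7$. So $V_C=0$.
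\end{eg}

The following choices will be used in both of the next two sections. Since $E/\QQ$ is unramified at $2$, there is an $\alpha\in\cO_E$ such that $\beta=\Tr_{E/F}\alpha$ satisfies
\begin{equation}\label{eq:beta}
\Tr_{k_w/\FF_2}(\beta\bmod w)=\begin{cases}1&\text{if }w=v\\0&\text{if }w\ne v\end{cases}
\end{equation}
for the primes $w\mid2$ of $F$, with residue fields $k_w$. For $j\in\ZZ/n$ put $m_j=\Tr_{E/\QQ}(\alpha\zeta^j)\in\ZZ$, and let $\xi_j:\ZZ[C]\to\cO_E$ send $g$ to $\zeta^j$. Orthogonality of characters gives
\begin{equation}\label{eq:fourier}
\frac1n\sum_jm_j\zeta^{-ij}=\begin{cases}\sigma_i(\alpha)&\text{if }i\in(\ZZ/n)^\times\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{$V_C\subset\im\chi$}\label{sec:lower}

We shall realize $\chi_g(y)$ first for the finite group $G=C\rtimes\Gamma$, where there is an explicit functor. In general $G$ does not map to $\pi$. However, $\widetilde G=C\rtimes\tG$ does, where $\tG$ is the free group on the set $\Gamma$. The passage from $G$ to $\widetilde G$ uses a version of the secondary transfer of Dwyer and Friedlander \cite{DF}.

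Put $\ZZ_n^\wedge=\prod_{p\mid n}\ZZ_p$. For a ring $R$ which is free of finite rank over $\ZZ$, let $K^c(R)$ be the homotopy fibre of $K(R)\to K(R\otimes\ZZ_n^\wedge)$. By the localization theorem for the arithmetic square \cite[\S V.7]{Wei}, this is also the fibre of
\[
K(R[1/n])\to K(R[1/n]\otimes\ZZ^\wedge_n),
\]
provided that nonconnective $K$-theory is used. Thus a bimodule which is defined and projective only after inverting $n$ still induces a map on $K^c$. By (K1) and (K2), the image of $\Kh_3^c(\cO_F)$ in $T(F)$ is $T(F,n)$ when $F$ is totally imaginary.

If $\Gamma$ acts on a spectrum $Y$, the homotopy orbit spectrum $Y_{h\tG}$ is the cofibre of the map $\bigvee_{a\in\Gamma}Y\to Y$ with components $a-1$. In particular its third homotopy group involves only $\pi_3Y$ and $\pi_2Y$.

\begin{lem}\label{lem:secondary}
If $F$ is totally imaginary, the transfer induces a surjection
\[
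\pi_3\big(\Kh^c(\cO_E)_{h\tG}\big)\to\Kh^c_3(\cO_F).
\]
\end{lem}

\begin{proof}
Fix $r\ge1$. Let $U=\Spec\cO_F[1/2n]$ and $U'=\Spec\cO_E[1/2n]$. Then $f:U'\to U$ is a Galois covering with group $\Gamma$. Let $\cK$ be the \'etale sheaf of spectra on $U$ associated to $K/2^r$. By Gabber--Suslin rigidity, its homotopy sheaves are $\ZZ/2^r(t)$ in the degrees $2t\ge0$ and zero in the other degrees. Its pullback to $\Spec F_\fp$ is the corresponding sheaf for $F_\fp$.

Consider a sheaf $\cF$ whose homotopy sheaves are locally constant finite $2$-groups. Let $\HH_c(\cF)$ be the fibre of the map of hypercohomology spectra $\HH(U;\cF)\to\prod_{\fp\mid n}\HH(F_\fp;\cF)$. There is a spectral sequence
\[
H^s_c(\pi_t\cF)\Rightarrow\pi_{t-s}\HH_c(\cF),
\]
whose terms are finite and vanish unless $0\le s\le2$. Indeed, $U$ and the $F_\fp$ have cohomological dimension $2$ for such coefficients. Moreover $H^2(U;-)\to\prod_{\fp\mid n}H^2(F_\fp;-)$ is onto by the Poitou--Tate sequence, because the primes above $2$ are left out of the product \cite{NSW}.

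By the Quillen--Lichtenbaum theorem \cite[Theorems 1.2 and 1.3]{CM}, the mod $2^r$ $K$-theory of $U$, of $U'$ and of the completions of $E$ and $F$ agrees with hypercohomology in degrees $\ge1$. Inverting $2$ in $\cO_E[1/n]$ or $\cO_F[1/n]$ does not change mod $2^r$ $K$-theory in degrees $\geq2$, since that of a finite field of characteristic $2$ is concentrated in degree $0$. So in degrees $\ge2$ the spectra $K^c(\cO_F)/2^r$ and $K^c(\cO_E)/2^r$ have the same homotopy groups as $\HH_c(\cK)$ and $\HH_c(f_*f^*\cK)$.

The transfer sheafifies to a $\Gamma$-invariant map $f_*f^*\cK\to\cK$. On stalks it is the fold map $\bigvee_\Gamma\cK_x\to\cK_x$, with $\Gamma$ permuting the summands. The same holds for the Postnikov cover $\cK'=\tau_{\ge4}\cK$. So the map
\[
(f_*f^*\cK')_{h\tG}\to\cK'
\]
is given on stalks by $\cK'_x\wedge X_+\to\cK'_x$, where $X$ is the Cayley graph of $\Gamma$. As $X$ is connected, the cofibre has as stalk a finite wedge of copies of $\Sigma^2\cK'_x$. The homotopy sheaves of the cofibre therefore vanish below degree $6$, and $\pi_3\HH_c$ of it is zero. Hence
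\[
\pi_3\big(\HH_c(f_*f^*\cK')_{h\tG}\big)\to\pi_3\HH_c(\cK')
\]
is onto. The map $\pi_3\HH_c(\cK')\to\pi_3\HH_c(\cK)$ is also onto, because $\cK/\cK'$ has no homotopy sheaves above degree $2$. This proves the lemma with $\ZZ/2^r$ coefficients. All the groups involved are finite, so surjectivity passes to the limit over $r$.
\end{proof}

\begin{thm}\label{thm:lower}
For any group $\pi$ and any nontrivial cyclic subgroup $C$ of odd order, $V_C$ is contained in the image of $\chi$.
\end{thm}

\begin{proof}
Let $y\in T(F,n)$. By Lemma \ref{lem:real} we may assume that $F$ is totally imaginary. Lift $y$ to $\Kh_3^c(\cO_F)$ and then, by Lemma \ref{lem:secondary}, to an element $z\in\pi_3(\Kh^c(\cO_E)_{h\tG})$.

The ring homomorphism $\xi_j$ is $\Gamma$-equivariant and makes $\cO_E[1/n]$ a projective $\ZZ[1/n][C]$-module. So restriction of scalars gives an equivariant map $\xi_j^*:K^c(\cO_E)\to K^c(\ZZ[C])\to K(\ZZ[C])$. Let $B_j$ be $\cO_E[1/n]$, with $g$ acting by $\zeta^j$ and $\Gamma$ by Galois automorphisms. Since $E/F$ is unramified outside $n$, it is a projective $\cO_F[1/n][G]$-module. Consider the diagram
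\[
\xymatrix@C=3.5em{
K^c(\cO_E)_{h\tG}\ar[d]_{\text{transfer}}\ar[r]^{\xi_j^*}&K(\ZZ[C])_{h\tG}\ar[r]&K(\ZZ[\widetilde G])\ar[d]\\
K^c(\cO_F)\ar[rr]^{B_j\otimes-}&&K(\ZZ[G])
}
\]
in which the unlabeled horizontal map is induction. It commutes. For if $N$ is an $\cO_E[1/n]$-module, then $\ZZ[G]\otimes_{\ZZ[C]}\xi_j^*N$ and $B_j\otimes_{\cO_F}N$ are both obtained by inducing $N$ to the twisted group ring
\[
\cO_E[1/n]\rtimes\Gamma\cong\End_{\cO_F[1/n]}(\cO_E[1/n])
\]
and restricting to $\ZZ[G]$. These identifications are compatible with the action of $\Gamma$.

Put $\hat x=\sum_jm_j\,\xi_j^*(z)$. We compute $\chi$ of its image in $\Kh_3(\ZZ[G])$ by going along the bottom of the diagram and on to $\ZZ_2[G]$. The character of $B_j$ is $\Ind_C^G\xi_j$. So its Hattori--Stallings rank is the class of the idempotent $\frac1n\sum_i\zeta^{-ij}g^i$. By \eqref{eq:fourier},
\[
\sum_jm_j\,r_{B_j}=\sum_{a\in(\ZZ/n)^\times}\sigma_a(\alpha)[g^a]=\sum_{a\in(\ZZ/n)^\times/\Gamma}\sigma_a(\beta)[g^a].
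\]
Apply Lemma \ref{lem:natural}(c) and Theorem \ref{thm:local} to each factor of $\cO_F\otimes\ZZ_2$. We find that the value of $\chi$ is
\[
\sum_{a\in(\ZZ/n)^\times/\Gamma}\ \sum_{w\mid2}\nu_w(y)\Tr_{k_w/\FF_2}(\sigma_a\beta\bmod w)\,[g^a].
\]
By \eqref{eq:beta} only $w=\sigma_av$ contributes, so this is $\chi_g(y)$.

The groups $K_i(\ZZ[C])$ are finitely generated for $i\ge1$ \cite{Ku}. Hence $\hat x$ is congruent mod $2$ to an element of $\pi_3(K(\ZZ[C])_{h\tG})$. Let $x\in K_3(\ZZ[\widetilde G])$ be the image of this element. Then $\chi(x)$ maps to $\chi_g(y)$ in $\FF_2\cC(G)$.

No nontrivial element of a free group is conjugate to a proper power of itself. So Corollary \ref{cor:Phi}(a) shows that $\chi(x)$ involves only classes of elements of $C$. Two such elements are conjugate in $\widetilde G$ exactly when they are conjugate in $G$. Thus $\chi(x)=\chi_g(y)$ holds already in $\FF_2\cC(\widetilde G)$. Finally, map $\widetilde G$ to $\pi$ by the identity on $C$, sending the generator $a$ of $\tG$ to an element which conjugates $g$ to $g^a$.
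\end{proof}

\begin{cor}\label{cor:nonzero}
If $g\in\pi$ has odd order $n>1$, then $\sum_{a\in(\ZZ/n)^\times}[g^a]$ lies in the image of $\chi$. If in addition $\Gamma_g$ has odd order, then $\chi_{Wh}\ne0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:lower} and Proposition \ref{prop:cyclotomic} to the group $\langle g\rangle$, and map to $\pi$. The coefficient of $[g]$ in the sum is $|\Gamma_g|$ mod $2$.
\end{proof}

\section{$\im\chi_{Wh}=\bigoplus V_C$ for finite groups}\label{sec:upper}

In this section $G$ is an arbitrary finite group and $x\in K_3(\ZZ[G])$. We evaluate $x$ on characters, as in Fr\"ohlich's description of $K_1$ \cite{Fr}. Let $L=\QQ(\mu_{4|G|})$, a totally imaginary splitting field for all subgroups of $G$. A representation $\ZZ[G]\to M_d(L)$ with character $\varphi$ takes $x$ to an element
\[
x(\varphi)\in\Kh_3(L)=T(L).
\]
This is additive in $\varphi$, so it extends linearly to $R(G)\otimes\ZZ_{(2)}$, where $R(G)$ is the character ring. By construction
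\[
\sigma(x(\varphi))=x(\sigma\varphi)\quad\text{for }\sigma\in\Gal(L/\QQ),\qquad x(\Ind_H^G\varphi)=(\Res x)(\varphi).
\]

\begin{lem}\label{lem:Brauer}
Let $p$ be an odd prime. If $\varphi\in R(G)\otimes\ZZ_{(2)}$ vanishes on all elements of order prime to $p$, then $x(\varphi)$ maps to zero in $T(L_\fp)$ for every $\fp\mid p$.
\end{lem}

\begin{proof}
Let $k$ be the residue field at $\fp$, so that $T(L_\fp)\cong\Kh_3(k)$ by (K2). For an actual representation, choose a $G$-stable lattice. Then the image of $x(\varphi)$ is obtained by evaluating $x$ on the reduction of this lattice. By the additivity theorem it depends only on the class of the reduction in the Grothendieck group of $k[G]$-modules. That class is determined by the Brauer character, which is the restriction of $\varphi$ to the elements of order prime to $p$.
\end{proof}

\begin{thm}\label{thm:finite}
If $G$ is finite, the image of $\chi$ is $\FF_2[1]\oplus\bigoplus_CV_C$, where $\FF_2[1]$ is the span of the trivial class.
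\end{thm}

\begin{proof}
One inclusion is Theorem \ref{thm:lower} together with $\chi(\lambda)=[1]$. For the other, Corollary \ref{cor:Phi}(a) shows that $\chi(x)$ involves only elements of odd order. Fix $g$ of odd order $n>1$ and let $c_a$ be the coefficient of $[g^a]$ in $\chi(x)$, for $a\in(\ZZ/n)^\times$. Then $c_{2a}=c_a$. We must find $y\in T(F,n)$ with $c_a=\nu_{\sigma_av}(y)$ for all $a$.

Let $Z$ be the centralizer of $g$, let $P$ be a Sylow $2$-subgroup of $Z$, and put $H=C\times P$. Let $x'\in K_3(\ZZ[C])$ be obtained from $x$ by restricting to $H$ and projecting to $C$. The elements of odd order in $H$ are those of $C$, and they are central. By Lemma \ref{lem:natural}(a), the coefficient of $g^a$ in $\chi(x')$ is $[Z:H]\,c_a=c_a$.

Let $\psi=\frac1n\sum_jm_j\xi_{-j}$. By \eqref{eq:fourier}, $\psi(g^a)=\sigma_a(\alpha)$ on the generators of $C$, and $\psi$ is zero on the other elements. Inflate $\psi$ to $H$ and put
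\[
\varphi=\Ind_H^G\psi,\qquad y=x(\varphi)=x'(\psi)\in T(E).
\]
Let $b\in\Gamma$, and choose an element of $G$ conjugating $g$ to $g^b$. It normalizes $Z$. By Sylow's theorem we may multiply it by an element of $Z$ so that it also normalizes $P$. It then carries the function $\psi$ on $H$ to $\sigma_b\psi$. So $\sigma_b\varphi=\varphi$, and $y\in T(F)$ by (K3). The character $\varphi$ is supported on elements of order divisible by $n$. So $y\in T(F,n)$ by Lemma \ref{lem:Brauer} and (K3).

It remains to compute the valuations of $y$. Let $W$ be the completion of $\cO_E$ at $v$. Naturality of $\chi$ for $\xi_j:\ZZ[C]\to W$ and Theorem \ref{thm:local} give
\[
\nu_v(x'(\xi_j))\equiv\xi_j(\chi(x'))\pmod v.
\]
By linearity we get, for any $b\in(\ZZ/n)^\times$,
\[
\nu_{\sigma_b^{-1}v}(y)=\nu_v(x'(\sigma_b\psi))\equiv\sum_{a\in(\ZZ/n)^\times}c_a\,\sigma_{ab}(\alpha)=\sum_{a\in(\ZZ/n)^\times/\Gamma}c_a\,\sigma_{ab}(\beta)\pmod v.
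\]
The coefficients $c_a$ are constant on the cosets of the decomposition group $D=\langle\sigma_2\rangle\subset\Gal(F/\QQ)$. The sum of the $\sigma_{ab}(\beta)$ over one such coset is congruent to $\Tr_{k_v/\FF_2}(\sigma_{ab}\beta\bmod v)$. By \eqref{eq:beta}, this is $1$ if $\sigma_{ab}\in D$ and $0$ otherwise. Hence $\nu_{\sigma_b^{-1}v}(y)=c_{b^{-1}}$, as required.
\end{proof}

\begin{thm}\label{thm:infinite}
Suppose that a group $\pi$ satisfies the following two conditions.
\begin{enumerate}
\item No element $g$ of infinite order is conjugate to $g^{2^r}$ for any $r\ge1$.
\item Any two nonconjugate elements of odd order have nonconjugate images in some finite quotient.
\end{enumerate}
Then $\im\chi_{Wh}=\bigoplus_CV_C$. This formula holds in particular for finite groups, virtually polycyclic groups and finitely generated virtually free groups. It also holds for all abelian groups.
\end{thm}

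\begin{proof}
Let $x\in K_3(\ZZ[\pi])$. By (1) and Corollary \ref{cor:Phi}(a), $\chi(x)$ is a sum of classes $[g_1],\dots,[g_s]$ of odd order. Let $S$ be the finite set of all powers of the $g_i$. By (2) there is a finite quotient $q:\pi\to G$ in which nonconjugate elements of $S$ remain nonconjugate. Then $q$ preserves the order of each $g\in S$ and the group $\Gamma_g$, and it is injective on the span of the classes of $S$. So Theorem \ref{thm:finite} for $q_*x$ shows that $\chi_{Wh}(x)\in\bigoplus V_C$. The reverse inclusion is Theorem \ref{thm:lower}.

Virtually polycyclic groups and finitely generated virtually free groups are conjugacy separable \cite{Fo,Dy}. They satisfy (1) because they contain no subgroup isomorphic to $\ZZ[1/2]$. If $\pi$ is abelian, then $x$ comes from a finitely generated subgroup, and all the groups $\Gamma_g$ are trivial.
\end{proof}

\section{Application to Pseudoisotopy}

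Let $M$ be a compact connected smooth manifold with $\pi_1M=\pi$ and $\pi_2M=0$. By the stable parametrized $h$-cobordism theorem \cite{WJR}, $\pi_0\cP(M)$ is the cokernel of the assembly map
\[
\pi_2^s(B\pi_+)\to K_2(\Sph[\pi]).
\]
The composite of this map with $K_2(\Sph[\pi])\to K_2(\ZZ[\pi])$ has cokernel $Wh_2(\pi)$. It is also injective: the Dennis trace detects the quotient $H_2(\pi)$ of $\pi_2^s(B\pi_+)$, and the maps to $K_2(\ZZ)$ induced by characters $\pi\to\{\pm1\}$ detect the subgroup $\FF_2\oplus H_1(\pi;\FF_2)$. So \eqref{eq:HWI} is obtained from \eqref{eq:LES} by dividing by these classes. We write $\bar\theta:Wh_1^+(\pi;\FF_2)\to\pi_0\cP(M)$ for the map induced by $\theta$.

The results above compute the kernel of $\bar\theta$. They apply equally to the unstable form of \eqref{eq:HWI} in \cite[Theorem 7.1]{I}, which has the same map $\chi_{Wh}$.

\begin{thm}\label{thm:pseudo}
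If $\pi$ is one of the groups in Theorem \ref{thm:infinite}, for instance any finite group, there is an exact sequence
\[
0\to\bigoplus_CV_C\to Wh_1^+(\pi;\FF_2)\xrightarrow{\bar\theta}\pi_0\cP(M)\to Wh_2(\pi)\to0.
\]
Moreover:
\begin{enumerate}
\item[a)] $\bar\theta$ is injective if $\pi$ is finite and each element of odd order is conjugate to its inverse.
\item[b)] $\bar\theta$ is not injective if $\pi$ is nontrivial and finite of odd order.
\item[c)] If $\pi$ is abelian, $\bar\theta$ is injective if and only if $\pi$ has no odd torsion.
\end{enumerate}
\end{thm}

\begin{proof}
Combine \eqref{eq:HWI} with Theorem \ref{thm:infinite}. Part (a) follows from Lemma \ref{lem:real}, and parts (b) and (c) from Corollary \ref{cor:nonzero}.
\end{proof}

\begin{eg}
Let $M$ be a lens space with fundamental group of odd prime order $p$. Then $Wh_1^+(\pi;\FF_2)$ has dimension $p-1$, and Proposition \ref{prop:prime} applies. For $p=3,5,7,11,13$ we have $m=1$, so the kernel of $\bar\theta$ is generated by $\sum_{g\ne1}[g]$. For $p=31$, the order of $2$ is $5$ and the class number is $9$ \cite{Wa}. So the kernel has dimension $3$.
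\end{eg}

We turn to the extension problem.

\begin{thm}\label{thm:split}
If every element of $\pi$ has $2$-power order, there is a natural isomorphism
\[
\pi_0\cP(M)\cong Wh_1^+(\pi;\FF_2)\oplus Wh_2(\pi).
\]
\end{thm}

\begin{proof}
The trace takes the image of the assembly map to classes represented by constant loops. So $\rho$ induces a map $\bar\rho:\pi_0\cP(M)\to Wh_1^+(\pi;\FF_2)$, and $\bar\rho\bar\theta=1+\Phi$ by Theorem \ref{thm:rho}. The hypothesis says that $\Phi$ is locally nilpotent on $Wh_1^+(\pi;\FF_2)$. So $1+\Phi$ is invertible, and $(1+\Phi)^{-1}\bar\rho$ is a left inverse of $\bar\theta$.
\end{proof}

Let $b\in\pi_2(\Sph;\ZZ/2)$ be a class with Bockstein $\eta$. We use the same letter for its image in $K_2(R;\ZZ/2)$ for any ring $R$.

\begin{lem}\label{lem:F3}
The product $\eta b$ generates $K_3(\FF_3;\ZZ/2)\cong\ZZ/2$.
\end{lem}

\begin{proof}
By Quillen's computation \cite{Q}, $\Kh(\FF_3)$ agrees in nonnegative degrees with the fibre of $\psi^3-1$ on $\Kh(\overline\FF_3)\simeq ku^\wedge_2$. The connecting map $\delta$ is linear over $\Kh(\FF_3)$. Let $u\in\pi_2ku$ be a generator. Then $\eta=\{-1\}=\delta(u)$, and $b$ maps to $u$ mod $2$. So $\eta b=\delta(u^2\bmod2)$. This is nonzero because $\psi^3-1$ acts on $\pi_4ku$ as multiplication by $8$.
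\end{proof}

\begin{thm}\label{thm:nonsplit}
For $\pi=S_3$ the sequence
\[
0\to Wh_1^+(\pi;\FF_2)\xrightarrow{\bar\theta}\pi_0\cP(M)\to Wh_2(\pi)\to0
\]
is exact and does not split. If $g$ has order $3$, then $\bar\theta[g]$ is twice an element of order $4$.
\end{thm}

\begin{proof}
Exactness is Theorem \ref{thm:pseudo}(a). By Lemma \ref{lem:F3}, one of the elements $\lambda$ and $\lambda+\eta b$ of $K_3(\ZZ;\ZZ/2)$ maps to zero in $K_3(\FF_3;\ZZ/2)\cong K_3(\ZZ_3;\ZZ/2)$. Call it $y$. Since $\eta b$ comes from $K_3(\Sph;\ZZ/2)$, we have $\chi(y)=\chi(\lambda)=1$.

Use the notation of \S\ref{sec:lower} with $n=3$, $F=\QQ$ and $G=S_3$. The class $y$ lifts to $K_3^c(\ZZ;\ZZ/2)$, and $B_1\otimes-$ takes a lift to an element $x\in K_3(\ZZ[S_3];\ZZ/2)$. The Hattori--Stallings rank of $B_1$ is $\frac13([1]-[g])$. So $\chi(x)=[1]+[g]$ by Lemma \ref{lem:natural}(c). Hence $\theta([1]+[g])$ vanishes in $K_2(\Sph[S_3];\ZZ/2)$, which means that it is divisible by $2$.

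Thus $\bar\theta[g]$ is nonzero and divisible by $2$. This is impossible in a direct summand of exponent $2$.
\end{proof}

\begin{rem}
Lemma \ref{lem:F3} also gives a short check that $\chi_{Wh}\ne0$ for the group $C$ of order $3$, without Theorem \ref{thm:local} or Lemma \ref{lem:secondary}. Let $\zeta$ be a primitive cube root of unity. The Bockstein $\{-1,-1\}$ of $\eta b$ vanishes in $K_2(\ZZ[\zeta])=0$. So $\eta b$ is the reduction of a class $y_0\in K_3(\ZZ[\zeta])$. For $W=\ZZ_2[\zeta]$ we have $\chi_W(y_0)=0$, and the image of $y_0$ generates $K_3(\FF_3)=\ZZ/8$. For a suitable integer $i$, the class $\lambda-iy_0$ therefore lifts to $\Kh_3^c(\ZZ[\zeta])$. Applying $\xi_1^*$ gives an element of $K_3(\ZZ[C])\otimes\ZZ_2$ on which $\chi$ is $[g]+[g^2]$, by Lemma \ref{lem:natural}(c).
\end{rem}

\end{document}
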